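\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}

\newcommand{\bd}{\partial}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Band sums and concordance of Seifert surfaces]
{Band sums and concordance of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Myers: a Seifert surface other
than a disk is concordant to one whose boundary is a hyperbolic knot, with Haken
number and volume as large as desired, and with a map to the original knot which
is onto on knot groups. The proof takes a band sum of a spine of the surface
with a trivial link and then moves the bands by a homotopy. It needs no normal
form for the surface, no construction of tangles, and no comparison of Haken
number with volume.
\end{abstract}

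\maketitle

\section{Introduction}

Manifolds and embeddings are smooth throughout, with corners rounded as needed.
Seifert surfaces are compact, connected, and oriented. Let $I=[0,1]$. Two
Seifert surfaces $F$ and $F'$ in $S^3$ are \textit{concordant} if some embedding
of $F\times I$ in $S^3\times I$ meets $S^3\times\bd I$ in just its two ends, and
these ends, oriented as copies of $F$, are $F\times\{0\}$ and $F'\times\{1\}$.

Every concordance class of knots contains a hyperbolic knot, as Myers showed in
\cite{Myers83}. Kawauchi \cite{Kawauchi} and Silver and Whitten \cite{SW} found
such knots which also have large volume and whose groups map onto the group of
a given knot in the class. Friedl \cite{Friedl} treated the corresponding
problem for $S$-equivalence. Myers \cite{Myers17} then proved the theorem below,
which deals with both relations at once, since concordant surfaces have the same
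Seifert form.

His argument, which simplifies the earlier ones, runs as follows. The surface is
put in a normal form derived from a plat, and two hyperbolic tangles, each
composed with its mirror image, are inserted. To obtain the map, these must be
boundary tangles, which takes a further construction. Stacking tangles raises
the Haken number. A separate theorem, proved from J{\o}rgensen's theorem and a
study of Haken numbers under Dehn filling, then shows that the volume grows.

The proof given here has a single construction. Join a spine of $F$ to a trivial
link by unknotted, unlinked bands, so that the band sum reproduces $F$. Then
reroute the bands. Any route gives a concordant surface, and any route
\emph{homotopic} to the original one also gives the map. So one is free to use
the standard fact \cite{Myers93} that arcs can be homotoped to have hyperbolic
exterior. Twisting the bands then gives the required knot. The fact about arcs
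takes the place of the particular tangles which \cite{Myers17} quotes from
\cite{Myers83}. It says nothing about concordance, maps, or volume, and applying
it to the spine itself would lose control of the concordance class. The price of
using it is that one gets no explicit diagram of the new knot.

Several of the ideas have appeared elsewhere. Band sums with trivial links are
the usual source of ribbon concordances \cite{Gordon}. Boileau and Wang
\cite{BW} obtained degree one maps from hyperbolic manifolds by surgery on
null-homotopic hyperbolic knots; Section 4 is in the same spirit. Twisting along
many unknots to produce hyperbolic knots of large volume is the method of
Brittenham \cite{Brittenham} and of \cite{SW}. The two results of \cite{Myers93}
recalled below are often used together, for example in \cite{KP}, and Dehn
filling a double, as in Section 6, is a standard device found for example in
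\cite{HW}.

Write $E(Z)$ for the exterior of $Z$ in $S^3$; if $Z$ is a 3-manifold this means
the closure of $S^3-Z$. The \textit{Haken number} of a compact 3-manifold is the
largest size of a family of disjoint, connected, properly embedded surfaces
which are incompressible and $\bd$-incompressible, no two being parallel.

\begin{thm}[Myers \cite{Myers17}]\label{main}
Suppose that a knot $K\subset S^3$ bounds a Seifert surface $F$ other than a
disk, and let $N$ be a positive integer. Some Seifert surface $F'$ concordant to
$F$ has as its boundary a knot $K'$ with these properties:
\begin{enumerate}
\item[(a)] $K'$ is hyperbolic;
\item[(b)] the Haken number of $E(K')$ is at least $N$;
\item[(c)] the volume of $S^3-K'$ exceeds $N$;
\item[(d)] some map $f:(S^3,K')\to(S^3,K)$ with $f^{-1}(K)=K'$ induces an
epimorphism $\pi_1(S^3-K')\to\pi_1(S^3-K)$.
\end{enumerate}
\end{thm}

Section 2 states the results which are quoted. Section 3 sets up the band sum
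and produces the concordance, and Section 4 produces the map in (d). Section 5
chooses the bands and proves (a) and (c). Section 6 proves (b) and assembles the
theorem.

\section{Preliminaries}

In this section 3-manifolds are compact and orientable and have non-empty
boundary. A connected one is \textit{excellent} if it is irreducible and
$\bd$-irreducible, it is not a ball, and all of its properly embedded
incompressible annuli and tori are boundary parallel. An excellent manifold
bounded by tori is \textit{hyperbolic}, meaning that its interior has a complete
hyperbolic metric of finite volume. This is Thurston's theorem for Haken
manifolds \cite{Morgan}.

\begin{thm}[{\cite[Theorem 1.1]{Myers93}}]\label{arcs}
In a connected 3-manifold with no 2-sphere in its boundary, any non-empty finite
family of disjoint properly embedded arcs is homotopic, rel endpoints, to such a
family whose exterior is excellent.
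\end{thm}

\begin{lem}[{\cite[Lemma 2.1]{Myers93}}]\label{glue}
Split a connected 3-manifold $X$ along a compact, properly embedded, two-sided
surface $S$ all of whose components have negative Euler characteristic. Call the
result $Y$, and let $S'\subset\bd Y$ be the union of the two copies of $S$. If
the components of $Y$ are excellent, and $S'$ and the closure of $\bd Y-S'$ are
incompressible in $Y$, then $X$ is excellent.
\end{lem}

In every application below, each curve of $\bd S$ is essential in $\bd X$. The
incompressibility hypothesis is then automatic: no component of $S'$ or of its
complement in $\bd Y$ is a disk, so all of them are $\pi_1$-injective in the
incompressible surface $\bd Y$.

\begin{thm}[Thurston {\cite[Chapters 5 and 6]{Thurston}}; see also \cite{NZ}]
\label{fill}
Let $X_1,X_2,\dots$ be Dehn fillings of a hyperbolic manifold $X$ along a fixed
set of boundary tori, no slope on any of these tori being used twice. Then $X_n$
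is hyperbolic for all large $n$, and its volume tends to that of $X$.
\end{thm}

Finally, a hyperbolic 3-manifold with $k$ cusps has volume at least $kv_3$,
where $v_3>1$ is the volume of a regular ideal tetrahedron \cite{Adams}.

\section{Building concordances}

Fix $F$ and $N$. The index $i$ runs from $1$ to $N$, and dropping it from a
symbol denotes the union over all $i$. Shrinking a surface toward a spine is an
isotopy, so surfaces will be taken as narrow as is convenient.

Since $F$ is not a disk, it has a spine $W\subset\Int F$ which is a non-trivial
wedge of circles. Let $\gamma$ be one of the circles and $\alpha\subset\gamma$
an arc missing the vertex. Write $F=G\cup\beta$, where $\beta$ is a strip with
core $\alpha$ and $G$ is the closure of the rest of $F$.

Choose disjoint disks $\Delta_i$ in $S^3-F$ and let $O_i=\bd\Delta_i$. Join
$\Int\alpha$ to the $O_i$ by disjoint bands $b_i$ which otherwise miss
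$F\cup\Delta$. Let $W^*$ be the band sum of $W$ and $O$ along $b$. Take a thin
regular neighborhood of $W\cup O\cup b$ of the form
\[ H=V\cup U\cup T, \]
where $V$ and $U_i$ are regular neighborhoods of $F$ and $O_i$, and
$T_i\cong D^2\times I$ is a 1-handle running along $b_i$ from $V$ to $U_i$. See
Figure 1.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (-0.8,-1.6) rectangle (0.8,1.6);
\fill[gray!20] (0.7,-0.55) rectangle (4.9,0.55);
\fill[gray!20] (6,0) circle (1.45);
\fill[white] (6,0) circle (0.65);
\draw (2.2,0.44) arc (90:270:0.15 and 0.44);
\draw[gray!20,line width=3.5pt] (1.8,0.182)--(2.6,0.182)
  (1.8,-0.182)--(2.6,-0.182);
\draw[thick] (0,1.6)--(0,0.182)--(4.966,0.182) arc (170:-170:1.05)
  --(0,-0.182)--(0,-1.6);
\draw[gray!20,line width=3pt] (2.3,-0.328) arc (-48:48:0.15 and 0.44);
\draw (2.2,-0.44) arc (-90:90:0.15 and 0.44);
\draw[densely dotted] (0,0.182)--(0,-0.182);
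\draw[densely dotted] (4.966,0.182) arc (170:190:1.05);
\node at (-0.42,1.1) {$W^*$};
\node at (-1.15,-1) {$V$};
\node at (2.2,0.85) {$c_i$};
\node at (3.2,-0.9) {$T_i$};
\node at (7.6,-1) {$U_i$};
\end{tikzpicture}
\caption{The graph $W^*$ in $H$. The ends of $b_i$ are dotted. The circle $c_i$
is used in Section 5.}
\end{figure}

\begin{lem}\label{conc}
There is a Seifert surface $F^*\subset\Int H$ with spine $W^*$ such that
\begin{enumerate}
\item $F^*$ is isotopic to $F$ in $S^3$, and
\item $\psi(F^*)$ is concordant to $F$ for every embedding $\psi:H\to S^3$ which
is the identity on $V\cup U$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $W$ at time $0$, create the circles $O_i$ by means of the disks
$\Delta_i$ at time $1/4$, and make saddle moves along the $b_i$ at time $3/4$.
This changes $W$ into $W^*$, and $\alpha$ sweeps out a square $\Sigma$ in
$S^3\times I$. The direction across $\beta$ gives a nowhere zero normal field on
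$\Sigma$ along the three sides $(\alpha\times\{0\})\cup(\bd\alpha\times I)$. It
extends over $\Sigma$, which deformation retracts to these sides. Widen $\Sigma$
along this field to a copy of $\beta\times I$ and add $G\times I$. The result is
a concordance $C$ from $F$ to a surface $F^*\subset\Int H$ with spine $W^*$.

(1) Pushing across the disks $b_i\cup\Delta_i$ isotopes $W^*$ to $W$ and fixes
$G$. So $F^*$ is isotopic to $F$ with some number $k$ of full twists added to
$\beta$. These twists change the linking number of $\gamma$ with a parallel copy
in the surface by $\pm k$. But $C$ restricts to a concordance of this
two-component link, and so $k=0$.

(2) At times $t\geq1/2$ the concordance $C$ lies in $H$, and at times near $1/2$
it lies in $V\cup U$. Applying $\psi\times\mathrm{id}$ to the part of $C$ with
$t\geq1/2$ therefore gives a concordance from $F$ to $\psi(F^*)$.
\end{proof}

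\section{Finding a map}

Let $K^*=\bd F^*$ and $M=E(V\cup U)$. The core $s_i$ of $T_i$ is a properly
embedded arc in $M$. Call an embedding $\psi:H\to S^3$ \textit{admissible} if it
is the identity on $V\cup U$ and each $\psi(s_i)$ is homotopic to $s_i$ in $M$
rel endpoints.

\begin{lem}\label{map}
If $\psi$ is admissible, then $K'=\psi(K^*)$ satisfies $\mathrm{(d)}$.
\end{lem}

\begin{proof}
One obtains $M$ from $E(H)$ by attaching the $T_i$ as 2-handles. The boundary of
a regular neighborhood of $\Delta_i\cup U_i$ is a sphere which meets $H$ in a
single meridian disk of $T_i$. So each attaching circle bounds a disk in $E(H)$,
and there is a retraction $r:M\to E(H)$.

Let $H'=\psi(H)$ and $\phi=\psi^{-1}:H'\to H$. A 1-handle deformation retracts
to the union of its core and its end disks. Hence, by admissibility, the
inclusion of $\psi(T_i)$ in $M$ is homotopic to $\phi|\psi(T_i)$ rel the end
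disks. Since $\phi$ is the identity elsewhere, $\phi|\bd H':\bd H'\to M$ is
homotopic to the inclusion. The inclusion extends over $E(H')\subset M$. By the
homotopy extension property, $\phi|\bd H'$ also extends to a map $g:E(H')\to M$.

Define $f:S^3\to S^3$ to be $\phi$ on $H'$ and $r\circ g$ on $E(H')$. These
agree on $\bd H'$ because $r$ fixes $\bd H$. Since $f(E(H'))\subset E(H)$, the
map $f$ is a diffeomorphism over $\Int H$. Thus $f^{-1}(K^*)=K'$, and
$f:S^3-K'\to S^3-K^*$ is a proper map of degree one. Such a map is onto on
fundamental groups. Now compose $f$ with a diffeomorphism of $S^3$ carrying
$K^*$ to $K$, which exists by Lemma \ref{conc}(1).
\end{proof}

\section{Making the knot hyperbolic and the volume large}

The new bands will be routed around $N$ obstacles, whose only purpose is to
supply the surfaces for (b). Theorem \ref{arcs}, applied to one arc in a solid
torus, gives an excellent manifold which embeds in a ball and has connected
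boundary of genus two. Put copies $Q_1,\dots,Q_N$ of it in disjoint balls in
$\Int E(H)$.

The manifold $M-\Int Q$ is connected and has no sphere in its boundary. Apply
Theorem \ref{arcs} to the arcs $s_i$ in it, and re-embed the handles $T_i$ along
the new arcs. This defines an admissible embedding $\psi$, fixed from now on,
whose image misses $Q$. Writing
\[ Y(Z)=E(\psi(Z))-\Int Q \qquad\text{for } Z\subset H, \]
one has that $Y(H)$ is excellent.

Let $D_i\subset\Int T_i$ be a slightly shrunken meridian disk which cuts across
$b_i$ in one arc, and so meets $W^*$ in two points. Its boundary $c_i$ misses
the narrow surface $F^*$.

\begin{lem}\label{link}
The manifold $A=Y(K^*\cup c)$ and the link exterior $X=A\cup Q$ are excellent.
\end{lem}

\begin{proof}
The complex $W\cup O\cup b\cup D$ collapses to $W\cup O\cup b$. It also
collapses to $W^*\cup D$, by pushing each band in from its two ends. So $H$ is a
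regular neighborhood of $W^*\cup D$, and $Y(W^*\cup D)\cong Y(H)$ is excellent.
Now apply Lemma \ref{glue} three times.
\begin{enumerate}
\item Splitting $Y(W^*\cup c)$ along the twice-punctured disks $\psi(D_i)$ gives
$Y(W^*\cup D)$. So $Y(W^*\cup c)$ is excellent.
\item Splitting $A$ along $\psi(F^*)$ gives $Y(F^*\cup c)\cong Y(W^*\cup c)$. So
$A$ is excellent.
\item Splitting $X$ along $\bd Q$ gives $A$ and the $Q_i$. So $X$ is excellent.
\end{enumerate}
Each of these surfaces has negative Euler characteristic. Their boundary curves
are longitudes of knots or meridians of a circle of $\psi(W^*)$, and so are
essential in the boundary.
\end{proof}

Let $\tau:H\to H$ give each $T_i$ one full twist about its core and be the
identity on $V\cup U$. Every $\psi\tau^n$ is admissible, since $\tau$ fixes the
cores. Put
\[ F_n=\psi\tau^n(F^*),\qquad K_n=\bd F_n,\qquad A_n=E(K_n)-\Int Q. \]
Twisting $n$ times along $D_i$ has the same effect as $1/n$ surgery on $c_i$,
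for the appropriate direction of twist \cite[Section 9H]{Rolfsen}, and this
identification is supported near $D_i$. Thus $E(K_n)$ and $A_n$ are obtained
from $X$ and $A$, respectively, by filling the torus around each $\psi(c_i)$
with slope $1/n$.

\begin{lem}\label{volume}
For all large $n$ the knot $K_n$ satisfies $\mathrm{(a)}$ and $\mathrm{(c)}$.
\end{lem}

\begin{proof}
By Lemma \ref{link}, $X$ is hyperbolic. It has $N+1$ cusps, so its volume
exceeds $N+1$. Apply Theorem \ref{fill}.
\end{proof}

\section{Counting incompressible surfaces}

\begin{lem}\label{haken}
For all large $n$ the knot $K_n$ satisfies $\mathrm{(b)}$.
\end{lem}

\begin{proof}
The double of $A$ along $\bd Q$ is bounded by tori and is excellent by Lemmas
\ref{link} and \ref{glue}. The double of $A_n$ along $\bd Q$ is a Dehn filling
of it. By Theorem \ref{fill} this filling is hyperbolic, hence irreducible, for
all large $n$.

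It follows that $\bd Q$ is incompressible in $A_n$. Indeed, let $\delta$ be a
properly embedded disk in $A_n$ with $\bd\delta\subset\bd Q$. Its double bounds
a ball $B$. Being the side which misses the boundary tori, $B$ is invariant
under the reflection of the double, and so folding retracts it onto $B\cap A_n$.
Then $B\cap A_n$ is simply connected, so it is bounded by spheres, and
$\bd\delta$ bounds a disk in $\bd Q$.

Since $\bd Q$ is also incompressible in $Q$, the $N$ disjoint surfaces $\bd Q_i$
are incompressible in $E(K_n)$. Being closed, they are $\bd$-incompressible. No
two are parallel, because the region between any two contains $\bd E(K_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F'=F_n$ with $n$ large. Since $\psi\tau^n$ is admissible, Lemma \ref{conc}
gives the concordance and Lemma \ref{map} gives (d). Lemmas \ref{volume} and
\ref{haken} give (a), (b), and (c).
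\end{proof}

\end{document}
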